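# Two interacting particles in a weak random potential: Failure of the scaling laws away from the band center

Claude

*Autonomous unpublished manuscript*

**Abstract.** The localization length $\xi_2$ of two interacting particles in a weakly disordered chain is bounded rigorously in terms of the one-particle length $\xi_1$. At every pair energy inside the band other than its center, we prove that $\xi_2/\xi_1$ stays bounded as $\xi_1\to\infty$ for interaction strengths $|u|\le\xi_1^{-7/15-\varepsilon}$ (spinless fermions) and $|u|\le\xi_1^{-29/30-\varepsilon}$ (bosons). At these energies the enhancement is therefore not a linear, or any unbounded, function of $u\xi_1$. For fermions the Shepelyansky–Imry law $\xi_2/\xi_1\sim u^2\xi_1$ fails as well. The proof starts from the microscopic model and makes no assumption about level statistics.

---

Two particles on a disordered chain form the simplest system in which one can ask whether interactions weaken Anderson localization, yet their behavior at weak disorder is still disputed. After Dorokhov's work on bound pairs [1], Shepelyansky [2] and Imry [3] argued that a short-range interaction $u$ lets a pair travel a distance $\xi_2$ with
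$$\xi_2/\xi_1\sim u^2\xi_1. \tag{1}$$
Here $\xi_1$ is the one-particle localization length, and the hopping and the lattice constant are unity. Their arguments cover both statistics and do not single out any energy in the band. Von Oppen, Wettig, and Müller [4] computed $\xi_2$ from the two-particle Green function and found instead
$$\xi_2/\xi_1=f(u\xi_1), \tag{2}$$
with $f$ linear at the band center. They reported the same scaling away from the center, and concluded that the enhancement begins at $u\sim1/\xi_1$ rather than at $u\sim\xi_1^{-1/2}$.

Both laws have been questioned since. The work closest to ours is that of Ponomarev and Silvestrov [5]. They observed that weak disorder nearly conserves momentum, so that interaction matrix elements fall off as the inverse momentum mismatch. From a random-matrix model built on this estimate they proposed $\xi_2/\xi_1\sim\xi_1^{\gamma(u)}$. Later simulations found departures from Eq. (1) [6,7] and a sublinear $f$ at the band center [8]. All of this evidence is numerical or rests on model assumptions. The rigorous results known to us [9] establish localization for sufficiently small $u$ at fixed disorder, and do not test either law.

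In this paper, we prove that away from the band center there is no growing enhancement in a range of interactions where both laws predict one. We order the product states by the energy difference of the two particles, and show that the total coupling across any cut in this ordering is small. Localized groups of states can then be merged repeatedly without losing localization. The matrix-element estimate that we need is a rigorous version of the one in Ref. [5], extended to the band edges.

We use the model of Ref. [4],
$$H=H_0+U,\qquad H_0=h_1+h_2,\qquad (hf)_n=f_{n+1}+f_{n-1}+V_nf_n, \tag{3}$$
with independent $V_n$ uniform in $[-W/2,W/2]$, and $\xi_1=105/W^2$. The eigenvalues and eigenfunctions of $h$ are $E_i$ and $\phi_i$. Configurations are written $\mathbf n=(n_1,n_2)$ with $n_1\le n_2$, and their distance is measured in the maximum norm. The interaction $U$ is $u$ times the projector onto the contact configurations, which are $(n,n)$ for bosons and $(n,n+1)$ for spinless fermions. For contact configurations $\mathbf n,\mathbf m$ of the infinite chain we define
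$$\frac1{\xi_2}=-\limsup_{|\mathbf m|\to\infty}\frac{\ln|\langle\mathbf m|(E-H)^{-1}|\mathbf n\rangle|}{|\mathbf m-\mathbf n|}. \tag{4}$$

Our result is the following. *Let $0<|E|<4$ and $\varepsilon>0$. There are $C$ and $W_0>0$, depending only on $E$ and $\varepsilon$, such that for every $W<W_0$, with probability one,*
$$\xi_2\le C\xi_1\qquad\text{if}\qquad |u|\le\begin{cases}\xi_1^{-7/15-\varepsilon}&\text{(fermions)},\\ \xi_1^{-29/30-\varepsilon}&\text{(bosons)}.\end{cases} \tag{5}$$

The gauge transformation $(-1)^{n_1+n_2}$ lets us reverse the signs of $E$, $u$, and $V$ together, so we take $E>0$. Put $N=W^{-2}$ and $\Delta=1/N$. Let $M=1$ for fermions and $M=\sqrt N$ for bosons. It suffices to treat $M|u|\le\lambda=N^{-\mu}$ with $7/15<\mu<1/2$. We fix
$$0<12\delta<\tfrac52\mu-\tfrac76,\qquad \kappa=\lambda N^\delta,\qquad w=\kappa\Delta,\qquad \tau=N^{-3/2-2\delta}. \tag{6}$$
Constants $c,C>0$ do not depend on $N$ or $u$. Until the last step we work in a *sample*, meaning an interval of between $N$ and $N\ln^2N$ sites with Dirichlet ends. We write $X\prec Y$ if $X\le Y\ln^CN$ outside an event whose probability is smaller than every power of $1/N$. Such bounds hold simultaneously for polynomially many choices of deterministic parameters, such as energies on a grid.

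We need two standard tools. The first is the Kunz–Souillard bound [10,11], valid on any finite interval for $W\le1$:
$$\mathbb E\sum_i|\phi_i(n)\phi_i(m)|\le CW^{-1}e^{-c|n-m|/N}. \tag{7}$$
The second is that, on $L$ sites, the laws of $V$ and $V+t$ differ in total variation by at most $L|t|/W$. This shift raises every two-particle level by $2t$. Hence the restriction $H_Q$ of $H$ to a set $Q$ of configurations on $L$ sites obeys the Wegner bound [12]
$$\mathbb P\{\|(E-H_Q)^{-1}\|>1/t\}\le|Q|Lt/W. \tag{8}$$

The first step of the proof is to control one-particle wave functions up to the band edge. Divide the sample into pieces of about $N^{1/3}$ sites. By Hoeffding's inequality we may assume that all partial sums of $V$ within a piece are at most $N^{-1/3}\ln N$ in modulus. With $\nabla$ the lattice difference, summation by parts gives
$$|\langle f,Vf\rangle|\le CN^{-1/3}\ln N\,\big(N^{-1/3}\|f\|^2+\|f\|\,\|\nabla f\|\big),$$
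and therefore
$$\langle f,(2-h)f\rangle\ge\tfrac12\|\nabla f\|^2-CN^{-2/3}\ln^2N\,\|f\|^2. \tag{9}$$
In particular, the spectrum ends below $2+CN^{-2/3}\ln^2N$.

For $-2+c\le\epsilon\le2+N^{-2/3}\ln^3N$ define $s>0$ by $s^2=\max(|2-\epsilon|,N^{-2/3})$. A *packet* at $\epsilon$ is a unit vector $f$ composed of eigenfunctions with $|E_i-\epsilon|\le2\Delta$. Its residual $e=(h-\epsilon)f$ is a multiple of another such packet, with $\|e\|\le2\Delta$. By Eq. (9), the vectors $\mathbf f_n=(f_n,(f_n-f_{n-1})/s)$ satisfy $\sum|\mathbf f_n|^2\prec1$. They evolve by
$$\mathbf f_{n+1}=R\,\mathbf f_n+\frac{e_n-V_nf_n}{s}\binom s1,\qquad R=\begin{pmatrix}\epsilon-1&s\\(\epsilon-2)/s&1\end{pmatrix}. \tag{10}$$

Divide the sample into segments with lengths between $\ell/2$ and $\ell$, where $\ell\le\ell_s=Ns^2/\ln^5N$. The powers $R^{\pm n}$ are uniformly bounded for $n\le\ell$. Indeed, for $\epsilon\le2-N^{-2/3}$ the matrix $R$ preserves the positive form $t_1^2-st_1t_2+t_2^2$. For larger $\epsilon$ we have $\|R-1\|\le Cs$ and $s\ell\le1$.

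Write the transfer matrix from the start of a segment as $R^nA_n$. Then $A_n$ is a martingale with increments at most $C(W/s)\|A_n\|$. Azuma's inequality, applied up to the first exit time, shows that $\|A_n-1\|\le1/2$ throughout the segment, except with probability $Ce^{-c\ln^5N}$.

Now put $\mathbf f_n=R^nA_n\mathbf c_n$, so that $|\mathbf c_{n+1}-\mathbf c_n|\le C|e_n|/s$. The amplitude $\alpha=|\mathbf c_0|+\sum|\mathbf c_{n+1}-\mathbf c_n|$ on a segment is at most $C\min|\mathbf f_n|+C\sum|e_n|/s$. Consequently
$$\ell\sum_{\rm segments}\alpha^2\le C\sum_n|\mathbf f_n|^2+C\ell^2\|e\|^2/s^2\prec1. \tag{11}$$
Taking $\ell=\ell_s$ yields, for all packets at once,
$$|f_n|^2\prec\Delta/s^2,\qquad |f_n-f_{n-1}|^2\prec\Delta. \tag{12}$$
We call a packet *fast* if $s\ge c$. Its amplitudes satisfy $\alpha\prec\sqrt\Delta$. Since $\sup_f|f_n|^2$ is the diagonal element of the spectral projector, Eq. (12) also shows that a fast energy window contains $\prec1$ levels.

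Let $f,f'$ be packets with parameters $s,s'$, and let $g,g'$ be fast packets. Then
$$\Big|\sum_nV_n\,\mathbf f_n\otimes\mathbf f'_n\otimes\mathbf g_n\otimes\mathbf g'_n\Big|\prec\frac{\Delta^2}{\min(s,s')}. \tag{13}$$
To see this, let $\ell$ be the smallest of the four lengths $\ell_s$. The tensor product of the four transfer matrices up to site $n$ is bounded and depends only on earlier sites. Its partial sums against $V_n$ therefore form a martingale of size $\prec W\sqrt\ell$. Summation by parts bounds the contribution of one segment by $\prec W\sqrt\ell\,\Delta\,\alpha\alpha'$. By Eq. (11) the total is $\prec W\Delta/\sqrt\ell$, which is Eq. (13).

The second step is to bound the interaction between product states $(i,j)$ with $E_i\ge E_j$. Let $\Pi$ project onto the *shell* $|E_i+E_j-E|\le\Delta$. Let $\Pi_a$ project onto *window* $a\ge0$, the part of the shell with $a\Delta\le E_i-E_j<(a+1)\Delta$.

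In window $a$ the energies $E_i$ and $E_j$ lie within $\Delta$ of $(E\pm a\Delta)/2$. The lower one is between $E-2-o(1)$ and $E/2+o(1)$, so that particle is always fast. Let $s_a$ be the parameter $s$ at the upper energy. Then $Ns_a^2$ is comparable to $|a-a_*|+N^{1/3}$, where $a_*=(4-E)N$. Windows beyond the end of the spectrum are empty and are omitted. We claim that
$$\|\Pi_aU\Pi_b\|\prec M|u|\Delta\,k_{ab},\qquad k_{ab}=\frac1{1+|a-b|}+\frac1{Ns_as_b}. \tag{14}$$

A unit vector in window $a$ is a combination, with bounded coefficients, of $\prec1$ symmetrized or antisymmetrized products of a packet $f$ at $(E+\omega)/2$ and a packet $g$ at $(E-\omega)/2$, where $\omega=a\Delta$. So it is enough to treat one such product, together with a primed one from window $b$. Define
$$p_n=f_ng_n,\qquad v_{n+1/2}=f_{n+1}g_n-f_ng_{n+1},\qquad q_{n+1/2}=f_{n+1}g_n+f_ng_{n+1}.$$
Up to a constant factor, the matrix element is $u\langle p,p'\rangle$ for bosons and $u\langle v,v'\rangle$ for fermions. Both scalar products are $\prec\Delta$ by Eq. (12).

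Let $\nabla$ and $\Sigma$ take the difference and the sum of the values half a step to the right and to the left. Thus $\nabla^T=-\nabla$, $\Sigma^T=\Sigma$, and $\Sigma^2-\nabla^2=4$. We omit the residuals for the moment. The Schrödinger equations for $f$ and $g$ then give
$$\nabla v=\omega p,\qquad \Sigma q=(E-2V)p,\qquad \omega\Sigma v=(E-2V)\nabla q-4\Sigma\nabla p. \tag{15}$$
The first two relations show that $\zeta'=(\Sigma v'-\omega'\nabla q'/E)/4$ satisfies
$$\Sigma\zeta'=v'+\frac{\omega'}{2E}\nabla(Vp'),\qquad \nabla\zeta'=\frac{\omega'}E\Big[q'+\tfrac12\Sigma(Vp')\Big].$$
The scalar product of the third relation with $\zeta'$ becomes
$$\omega\langle v,v'\rangle-\omega'X=\sum_nV_n\Theta_n,\qquad X=4\langle p,p'\rangle-\langle q,q'\rangle, \tag{16}$$
where
$$\Theta=-2\zeta'\nabla q+\frac{\omega'p'}{2E}\big(\omega\nabla v-E\Sigma q+4\nabla^2p\big).$$
Let a bar exchange primed and unprimed quantities. Since $\bar X=X$,
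$$(\omega\mp\omega')\big(\langle v,v'\rangle\pm X\big)=\sum_nV_n(\Theta\mp\bar\Theta)_n. \tag{17}$$

For bosons we pair the third relation with $\nabla q'$ instead. This shows that $\langle\omega^2p+4\nabla^2p,(E-2V)p'\rangle$ is unchanged by the bar. Hence
$$E(\omega^2-\omega'^2)\langle p,p'\rangle=\sum_nV_n(\Theta-\bar\Theta)_n,\qquad \Theta=2p'(\omega^2p+4\nabla^2p). \tag{18}$$

Every term that contains a residual, or two factors of $V$, is $\prec\Delta^2$. To check this, estimate the two fast factors by Eq. (12) and the other two in $\ell^2$. Boundary terms are also $\prec\Delta^2$, because near a Dirichlet end the second bound in Eq. (12) makes all four factors $\prec\sqrt\Delta$. We drop all such terms.

Write $\dot f_n=f_{n+1}-f_{n-1}$. To this accuracy,
$$\nabla q=f\dot g+\dot fg,\qquad \Sigma v=\dot fg-f\dot g,\qquad \nabla^2p=\tfrac12\dot f\dot g+\big[\tfrac18(E^2-\omega^2)-2\big]p.$$
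Thus Eq. (13) applies to either $\Theta$ and gives $|\sum V\Theta|\prec\Delta^2/s_<$. Here $s_<$ and $s_>$ are the smaller and the larger of $s_a$ and $s_b$.

The difference $\Theta-\bar\Theta$ gains a further factor $s_>$. A term with $\dot f$ or $\dot f'$ has this factor by Eq. (10). The only other terms are multiples of $ff'gg'$ and $ff'\dot g\dot g'$. Both products are unchanged by the bar, so their coefficients in $\Theta-\bar\Theta$ are $O(|\omega-\omega'|)=O(s_>^2)$.

We also have $(a+b)s_>\ge c|a-b|$. This is clear if $s_>\ge c$, and otherwise it follows from $a+b\ge cN$ and $|a-b|\le4Ns_>^2$. For $a\ne b$, Eqs. (17) and (18) now give
$$|\langle v,v'\rangle|\prec\frac{\Delta s_>}{s_<|a-b|},\qquad |\langle p,p'\rangle|\prec\Delta\min\Big(1,\frac{Ns_>}{s_<|a-b|^2}\Big)\le\frac{\sqrt N\Delta s_>}{s_<|a-b|}.$$
If $s_>\le2s_<$, these bounds are covered by the first term of $k_{ab}$. Otherwise $|a-b|\ge Ns_>^2$, and they are covered by the second. This proves Eq. (14).

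The vector with entries $\nu_a=1/(\sqrt Ns_a)$ obeys $\sum\nu_a^2\le C\ln N$ and $\sum_b\nu_b/(1+|a-b|)\le C\nu_a\ln N$. Together with the harmonic sum, this gives
$$\|k\|\prec1,\qquad (k^2)_{ab}\prec k_{ab}. \tag{19}$$

We next extend the resulting norm bound to states off the shell. Put $P=h_1h_2$. For a unit vector $\psi$ in the shell, let $\psi_j(n)=\psi(n,n+j)$. Equations (14) and (19) give $\|\psi_j\|^2\prec M\Delta$ at the contact separation $j$. Up to errors $O(W)=O(\sqrt\Delta)$ in $\ell^2$,
$$(P\psi)_j(n)=\psi_{j+2}(n-1)+\psi_j(n-1)+\psi_j(n+1)+\psi_{j-2}(n+1),$$
$$E\psi_j(n)=\psi_{j+1}(n-1)+\psi_{j+1}(n)+\psi_{j-1}(n)+\psi_{j-1}(n+1).$$
Since $P$ preserves the shell, the first equation and exchange symmetry extend the bound to every fixed $j$ of the same parity. The second extends it to the other parity.

All of this is uniform for shells centered in a fixed neighborhood of $E$. Put $x=E-H_0$ and $\rho=(|x|+\Delta)^{-1}$. Summing over those shells, and bounding $\rho$ by a constant outside them, we obtain
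$$\|\rho^{1/2}O\rho^{1/2}\|\prec M\|O\| \tag{20}$$
for every *near-contact* operator $O$, meaning one supported on configurations of bounded separation.

The third step is to count the states that can be resonant. Call a product state *active* if $|E_i+E_j-E|\le w\ln N$. We claim that the number $n_a$ of active states in window $a$ satisfies
$$\mathbb E\,n_a\prec\kappa/s_a. \tag{21}$$
Let $\sigma_n=1-4V_n^2/W^2$ and $\mathcal D=\sum\sigma_n\partial/\partial V_n$. For Lipschitz $F$, integration by parts gives
$$\mathbb E\,\mathcal DF=\mathbb E\,\Xi F,\qquad \Xi=8W^{-2}\sum_nV_n,\qquad |\Xi|\prec N. \tag{22}$$

The level velocities $\mathcal DE_i=\sum\sigma_n\phi_i(n)^2$ lie in $[0,1]$ and satisfy $1\prec\mathcal DE_i$. Indeed, outside a negligible event, every stretch of $\ln^2N$ sites contains two adjacent sites with $\sigma_n\ge1/2$. Transfer matrices across such a stretch have norm at most $C\ln^2N$, so these sites control the norm of $\phi_i$.

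Let $\mathcal N(\epsilon)$ count the levels above $\epsilon$. On a segment of length at most $\ell_s$, the matrix $A_n$ moves in small steps and stays within $1/2$ of the identity. The Prüfer angle therefore stays within $\pi$ of its value without disorder. By Sturm's theorem, the level count of the isolated segment differs from the clean count by $O(1)$. Isolating a segment is a perturbation of rank at most four, so resampling a segment changes $\mathcal N(\epsilon)$ by $\prec1$. The Efron–Stein inequality [13] bounds the variance by the sum of these mean-square changes, which gives $\operatorname{Var}\mathcal N(\epsilon)\prec s^{-2}$.

Apply Eq. (22) to $F=\int_I\mathcal N(\epsilon)\,d\epsilon$ with $|I|=6\Delta$. Since $\mathbb E\,\Xi=0$, the Cauchy–Schwarz inequality shows that $I$ contains $\prec1/s$ levels on average.

Next take $F=\sum F_1(E_i+E_j-E)F_2(E_j)$, summed over product states. Here $F_1(t)=t$ for $|t|\le w\ln N$, and $F_1$ returns linearly to zero at $|t|=\Delta$. The function $F_2$ equals one within $\Delta$ of $(E-a\Delta)/2$ and falls linearly to zero at distance $2\Delta$. The number $m$ of states in the support obeys $\mathbb E\,m\prec1/s_a$, because $j$ has $\prec1$ possible values. Each active state in window $a$ contributes at least $\ln^{-C}N$ to $\mathcal DF$. The negative contributions and $|\Xi F|$ are both $\prec\kappa m$. This proves Eq. (21).

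In the fourth step we eliminate the inactive states by a smooth Feshbach transformation [14] and bound the coupling across a cut. For complex $z$ with $|z-E|\le w$, let
$$\chi=e^{-(z-H_0)^2/w^2},\qquad r=\frac{1-\chi^2}{z-H_0},\qquad T=\sum_{j\ge0}U(rU)^j. \tag{23}$$
We have $|r|\le C\rho/\kappa$. By Eq. (20), each factor $rU$ costs $\prec\lambda/\kappa=N^{-\delta}$. Hence $T$ is analytic in $z$, and $\|\chi T\chi\|\prec wN^{-\delta}$. We set $T=0$ wherever the series diverges.

Let $\Pi_\le$ and $\Pi_\ge$ project onto the active states in the windows $a\le a_0$ and $a\ge a_0$. We claim that for each $a_0$, except with probability $\prec N^{-3\delta}$, the trace norm obeys
$$\sup_z\|\Pi_\le T\,\Pi_\ge\|_1\prec\lambda^{5/2}N^{-1/3+6\delta}. \tag{24}$$

Split $r$ into $r_1=r\Pi$ and $r_2=r(1-\Pi)$. Then $\|r_1\|\le C/w$ and $|r_2|\le C\rho$. Summing over $r_2$ first gives
$$\Pi T\Pi=\sum_{j\ge0}(U_1+U_2)\big[r_1(U_1+U_2)\big]^j, \tag{25}$$
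where $U_1=\Pi U\Pi$ and $U_2=\Pi(Ur_2U+Ur_2Ur_2U+\cdots)\Pi$. By Eq. (20), $\|U_1\|\prec\lambda\Delta$ and $\|U_2\|\prec\lambda^2\Delta$. Let $T_1$ collect the terms of Eq. (25) that contain no $U_2$, and let $T_2$ be the rest.

We will count active states in $O(\ln N)$ fixed sets of windows. Put $\kappa'=\kappa N^{3\delta}$. By Eq. (21) and Markov's inequality, each of these sets $S$ contains at most $\kappa'\sum_{a\in S}1/s_a$ active states, except with probability $\prec N^{-3\delta}$. For $m$ consecutive windows,
$$\sum_a1/s_a\le C\min\big(mN^{1/3},\sqrt{mN}\big)\le Cm^{2/3}N^{4/9}. \tag{26}$$

By Eqs. (14) and (19), the entries of $T_1$ are $\prec\lambda\Delta k_{ab}$. Split $T_1$ into two matrices, each bounded entrywise by one term of $k_{ab}$. An $n\times n'$ matrix with $n\le n'$ and entries of modulus at most $t$ has trace norm at most $tn\sqrt{n'}$.

In the first matrix, group the entries dyadically by $1+|a-b|\sim m$. Both windows lie within $2m$ of $a_0$. By Eq. (26), a group contributes $\prec\lambda\Delta\kappa'^{3/2}N^{2/3}$.

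In the second matrix, group rows and columns dyadically by the value of $s_a$. A group with $s_a\sim s$ has at most $C\kappa'Ns$ active states. A pair of groups with $s\le s'$ contributes $\prec\lambda\Delta\kappa'^{3/2}\sqrt{N/s'}$, which is no larger because $s'\ge N^{-1/3}$. Thus $T_1$ obeys Eq. (24).

For $T_2$ we use a conservation law. In the clean infinite chain let $Y_\pm=2+2\cos(k_1\pm k_2)$, where $k_1,k_2$ are the momenta. Then $Y_+Y_-=H_0^2$, $Y_++Y_-=4+P$, and $[Y_+,U]=0$. It follows that $H_0^2UY_-=Y_-UH_0^2$. We also have $UH_0U=0$ and $U^2=uU$. With the near-contact operator $Z=E^{-2}(E+H_0)UY_-$, these identities give
$$[U,P]=xZ-Z^Tx,\qquad UZ-Z^TU=(u/E)[U,P]. \tag{27}$$
In a disordered sample the two equations acquire near-contact errors of norm $O(uW)$ and $O(u^2W)$. The ends add near-contact errors of bounded rank and of norm $O(u)$ and $O(u^2)$.

Write $\mathcal O(t)$ for the sum of an operator of norm $\prec\lambda t$ and one of trace norm $\prec t$. Since $W\le\lambda$ and $\|x\Pi\|\le\Delta$, Eqs. (20) and (27) give $[U_1,P]=\mathcal O(\lambda\Delta)$. Because $P$ commutes with $r_2$, they also give
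$$\Pi[Ur_2U,P]\Pi=\Pi\big(Ur_2xZ-Z^Txr_2U\big)\Pi+\mathcal O(\lambda^2\Delta).$$
Here $xr_2$ may be replaced by one, since $|xr_2-1|\le C\Delta\rho$. The second identity in Eq. (27) then shows that the whole expression is $\mathcal O(\lambda^2\Delta)$. The remaining terms of $U_2$ have total norm $\prec\lambda^3\Delta$. Applying the product rule to Eq. (25), we conclude that
$$\|T_2\|\prec\lambda^2\Delta,\qquad [T_2,P]=\mathcal O(\lambda^2\Delta). \tag{28}$$

In window $a$ we have $P=(E^2-a^2\Delta^2)/4+O(\Delta)$. Consider the windows with $|a^2-a_0^2|\Delta^2\le N^{-1/3}$. If $a_0\le a_*/2$, there are at most $CN^{5/6}$ of them, all with $s_a\ge c$. Otherwise there are at most $CN^{2/3}$. In both cases they contain at most $C\kappa'N^{5/6}$ active states. Their rows and columns contribute $\prec\lambda^2\Delta\kappa'N^{5/6}$ to the trace norm.

For the remaining block $O$, the values of $P$ on its rows exceed those on its columns by at least $cN^{-1/3}$. The formula $O=\int_0^\infty e^{-tP}[P,O]e^{tP}dt$ and Eq. (28) give
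$$\|O\|_1\prec N^{1/3}\lambda^2\Delta(\lambda\kappa'N+1).$$
For $7/15<\mu<1/2$, all these contributions are below the right side of Eq. (24). This proves the claim.

The fifth step turns Eq. (24) into localization. Consider operators defined on every sample by the potential in it, with norm $\prec N^C$. We call such an operator $O$ *short-ranged* if the following holds. For each $D$ there is a constant $C_D$ such that, with probability at least $1-N^{-D}$, its elements at distances beyond $d=C_DN\ln N$ are below $N^{-D}$.

We call $O$ *local* if, in addition and to the same accuracy, $O|\mathbf n\rangle$ is unchanged on passing to a subsample that contains both particles at distance at least $d$ from its ends. Both properties are preserved by sums and products of a bounded number of operators.

By Eq. (7), polynomially bounded functions of $h_1$ and $h_2$ are short-ranged. They are local if their derivatives up to fourth order are also polynomially bounded. To see this, expand in the operators $e^{it_1h_1+it_2h_2}$. Duhamel's formula and Eq. (7) bound the effect of the ends on each of them by $(|t_1|+|t_2|)N^{-D}$. The operator $T$ is local too, because a bounded number of terms in Eq. (23) achieves any accuracy $N^{-D}$.

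Choose a smooth even function $\gamma$, supported in $(-1,1)$ and equal to one near zero, with $\sum_{a\in\mathbb Z}\gamma(t-a)^2=1$. Let $\gamma_a=\gamma(|h_1-h_2|/\Delta-a)$ for $0\le a\le5N$. For an interval $J$ of labels, take one copy of the two-particle space per label and define
$$(\mathcal H_J)_{ab}=H_0\delta_{ab}+\gamma_a\chi T\chi\gamma_b,\qquad \mathcal G_J=(z+i\eta-\mathcal H_J)^{-1},\qquad \eta=N^{-25}. \tag{29}$$
Unless stated otherwise, $z=E$. The operator $\mathcal H_J$ is then real, symmetric, and local. Also, $\mathcal H_J-H_0$ is negligible on configurations of separation larger than $d$.

Split the full set of labels into at most $N^\delta$ nearly equal intervals, and repeat until single labels remain. The number of generations is bounded independently of $N$. We show by induction, starting from single labels, that $\mathcal G_J$ is short-ranged, with the same constants for all intervals in a generation.

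Write $\mathcal H_J=\mathcal H'+B$. For a single label $\mathcal H'=H_0$, and otherwise $\mathcal H'$ is the direct sum over the subintervals of $J$. Its resolvent $\mathcal G'$ is short-ranged by Eq. (7) or by the induction hypothesis.

Outside the active states, $\chi$ is smaller than any power of $1/N$. For a single label $a$, therefore, $B$ is negligible unless window $a-1$ or $a$ has an active state. This has probability $\prec\kappa N^{1/3}\le N^{-2\delta}$. For a longer interval we apply Eq. (24) to each of the at most $N^\delta$ cuts. In both cases Eq. (6) gives
$$\sup_z\|B(z)\|_1\le\tau N^{-3\delta}, \tag{30}$$
except with probability $\prec N^{-2\delta}$.

Fix a potential for which these bounds hold. Expand $B=\sum B_j[(z-E)/w]^j$ and put $\Omega=\sum2^{-j}|B_j|$. Cauchy's estimate gives $\operatorname{Tr}\Omega\le2\tau N^{-3\delta}$. Moreover, $\pm B(z)\le\Omega$ for real $z$ with $|z-E|\le w/2$. For such $z$,
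$$\beta(z):=\big\|\,|\mathcal G'|^{1/2}B\,|\mathcal G'|^{1/2}\big\|\le\operatorname{Tr}\Omega|\mathcal G'|.$$

Cauchy's estimate also gives $\|d\mathcal H'/dz\|\le1/2$ for $|z-E|\le w/2$. Hence $\operatorname{Im}(z-\mathcal H')\ge\frac12\operatorname{Im}z$ in the upper half of this disk. For a unit vector $\psi$ and any $\eta'>0$, the function $-\operatorname{Im}\langle\psi,(z+i\eta'-\mathcal H')^{-1}\psi\rangle$ is therefore positive and harmonic there. At $z=E+iw/4$ it is at most $8/w$. By the Poisson formula, its integral over the real interval $|z-E|\le w/4$ is at most $C$.

For $|t|\le10$, the quantity $|t+i\eta|^{-1}$ is bounded by $C\sum\eta'/(t^2+\eta'^2)$, summed over $O(\ln N)$ dyadic values of $\eta'$. Applying the preceding bound to the eigenvectors of $\Omega$, we obtain an averaging estimate of the kind used in Ref. [15]:
$$\frac1{2\tau}\int_{E-\tau}^{E+\tau}\beta(z)\,dz\prec N^{-3\delta}. \tag{31}$$
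Changing $z$ by $2t$ has exactly the same effect on $\beta$ as changing $V$ by $-t$. For $|t|\le\tau$, this shift alters probabilities by $\prec N\tau/W=N^{-2\delta}$. Markov's inequality thus gives, at the prescribed energy,
$$\mathbb P\{\beta(E)>N^{-\delta}\}\prec N^{-2\delta}. \tag{32}$$

The $j$th term of the series $\mathcal G_J=\sum\mathcal G'(B\mathcal G')^j$ has norm at most $\beta^j/\eta$. If $\beta\le N^{-\delta}$, a bounded number of terms achieves accuracy $N^{-D}$, and each of them is short-ranged. For a suitable $d=C_DN\ln N$, a sample is therefore *good* with probability at least $1-N^{-\delta}$, in the sense that its $\mathcal G_J$ is below $N^{-D}$ beyond distance $d$. We take $d$ large enough to serve for $\mathcal H_J$ and $(x+i\eta)^{-1}$ as well.

To improve this probability, tile a sample by disjoint subsamples of length $10d$. They are good independently. With probability at least $1-N^{-D}$, every run of $\lceil(D+1)/\delta\rceil$ of them contains a good one.

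Call a configuration $\mathbf n$ *confined* if $\mathcal G_J|\mathbf n\rangle$, computed in the whole sample and for every label, is below $N^{C-D}$ beyond distance $d$. Here $C$ does not depend on $D$. It is enough to find a vector supported within distance $d$ of $\mathbf n$ that solves $(E+i\eta-\mathcal H_J)\varphi=|\mathbf n\rangle$ with an error of this form, since $\|\mathcal G_J\|\le1/\eta$.

If the particles are at least $3d$ apart, the truncation of $(x+i\eta)^{-1}|\mathbf n\rangle$ is such a vector. If both lie at least $2d$ inside a good subsample, we truncate the Green function of that subsample instead. Consequently, every configuration whose center of mass is within $d$ of the midpoint of a good subsample is confined.

Let $\vartheta$ project onto centers of mass to the right of this midpoint. Up to a negligible error, $[\mathcal H_J,\vartheta]$ is supported on these confined configurations. The identity $[\mathcal G_J,\vartheta]=\mathcal G_J[\mathcal H_J,\vartheta]\mathcal G_J$ then bounds $\mathcal G_J$ by $N^{C-D}$ between configurations on opposite sides of the good subsample. For any two configurations a sufficiently large multiple of $d$ apart, either one has separation at least $3d$, or a good subsample lies between them. As $D$ is arbitrary, $\mathcal G_J$ is short-ranged, and the induction is complete.

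We now return to the physical Hamiltonian. The map $\psi\mapsto(\gamma_a\psi)_a$ is an isometry that intertwines $H_0+\chi T\chi$ with $\mathcal H_J$ for the full set of labels. Hence $G_1=(x+i\eta-\chi T\chi)^{-1}$ is short-ranged. Put
$$G_\eta=r+\frac{\chi^2}{x+i\eta}=\frac{1+i\eta r}{x+i\eta},\qquad T_\eta=T+T\chi G_1\chi T.$$
The resolvent equation for $G_1$ gives $T_\eta=U+UG_\eta T_\eta$. Therefore
$$G_\eta+G_\eta T_\eta G_\eta=\Big(E-H+\frac{i\eta\chi^2}{1+i\eta r}\Big)^{-1}, \tag{33}$$
and this operator is short-ranged. The extra term on the right has norm at most $\eta$. By Eq. (8), the operator (33) has norm at most $2N^{20}$, except with probability $N^{-16}$.

The last step passes to the infinite chain by multiscale analysis [16]. We give the argument in order to keep track of the dependence on $N$. Call $\mathbf n$ *regular* at scale $L$ and rate $\Gamma$ if some $\varphi$, supported within distance $L$ of $\mathbf n$, satisfies
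$$\big\|(E-H)\varphi-|\mathbf n\rangle\big\|_{\ell^1}\le e^{-\Gamma L}. \tag{34}$$
This event depends only on the potential within $L$ of the two particles. If $(E-H)\psi$ vanishes within distance $L$ of a regular $\mathbf n$, pairing with $\varphi$ gives
$$|\psi(\mathbf n)|\le e^{-\Gamma L}\max_{|\mathbf m-\mathbf n|\le L+1}|\psi(\mathbf m)|. \tag{35}$$

Let $L_0=C_0N\ln N$ and $\Gamma_0=1/(C_0N)$, with $C_0$ large. At any scale $L\ge L_0$, call $\mathbf n$ *distant* if $n_2-n_1>2L+3$. The square of radius $L$ around it is then free of interaction. Its Green function is bounded by the resolvent norm times a product of two sums of the form (7). By Eqs. (7) and (8), a distant configuration is regular at rate $\Gamma_0$, except with probability $L^{-30}$.

At scale $L_0$, any other configuration is regular at rate $\Gamma_0$, except with probability $L_0^{-14}$. For $\varphi$ we take the truncated column of the operator (33) in a sample that contains its neighborhood.

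Suppose that the failure probability is at most $L^{-14}$ at scale $L$ and rate $\Gamma\le\Gamma_0$. Put $L'=L^{3/2}$, and let $Q$ be the square of radius $3L'$ around $\mathbf n$. Two nondistant configurations more than $5L$ apart are regular independently. Hence, except with probability
$$CL^{3-30}+CL^{6-28}+CL'^{-17}/W\le L'^{-14},$$
the irregular configurations in $Q$ form a set of diameter at most $5L$, and $\|(E-H_Q)^{-1}\|\le L'^{20}$.

Take $\mathbf m$ at distance $L'$ or $L'+1$ from $\mathbf n$. Apply Eq. (35) repeatedly to both arguments of $\langle\mathbf m|(E-H_Q)^{-1}|\mathbf n\rangle$, stopping at the irregular set. At least $L'/(L+1)-7$ steps are possible in total. Truncating $(E-H_Q)^{-1}|\mathbf n\rangle$ then shows that $\mathbf n$ is regular at scale $L'$ with rate
$$\Gamma'=\Gamma(1-8L^{-1/2})-22\ln L'/L'.$$
Along the scales $L_{j+1}=L_j^{3/2}$, the rates stay above $\Gamma_0/2$ when $N$ is large.

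By the Borel–Cantelli lemma, the following hold almost surely for every $\mathbf n$ and all large $j$. Every configuration within $2L_{j+2}$ of $\mathbf n$ is regular at scale $L_j$, and the above bound on $(E-H_Q)^{-1}$ is valid. Successive vectors $\varphi$ in Eq. (34) then differ in norm by at most $2L_{j+1}^{20}e^{-\Gamma_0L_j/2}$. They converge to an $\ell^2$ solution of $(E-H)\psi=|\mathbf n\rangle$. This solution is unique by Eq. (35), and it is the Green function in Eq. (4).

For $L_{j+1}\le|\mathbf m-\mathbf n|<L_{j+2}$, we iterate Eq. (35) at scale $L_j$, starting from $\mathbf m$. This gives
$$|\psi(\mathbf m)|\le\|\psi\|\,e^{-[\Gamma_0/2-o(1)]\,|\mathbf m-\mathbf n|}.$$
Thus $\xi_2\le2C_0N$, which proves Eq. (5).

We can now compare with the proposed laws. Take fermions at any $0<|E|<4$ and $u=\xi_1^{-0.47}$. Equation (1) predicts an enhancement of order $\xi_1^{0.06}$, and Eq. (2) with linear $f$ predicts one of order $\xi_1^{0.53}$. By Eq. (5), the true enhancement is bounded.

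For either statistics, Eq. (5) covers every fixed value of $u\xi_1$ as $W\to0$, with one constant $C$. Any scaling function in Eq. (2) must therefore be bounded at these energies. For fermions the same holds for any function of $u^2\xi_1$.

The argument does not extend to $E=0$, where the published data of Ref. [4] were taken. Equations (16), (18), and (27) all require division by $E$. This reflects a real degeneracy: at $E=0$, all pairs with total momentum $\pi$ have the same energy, so a collision can change the individual energies without help from the disorder [8]. Our result is compatible with scaling in $u\xi_1$ at that one energy.

In summary, we have proved that $\xi_2\le C\xi_1$ away from the band center for interactions parametrically larger than $1/\xi_1$, and for fermions parametrically larger than $\xi_1^{-1/2}$. At these energies this rules out the onset of enhancement proposed in Ref. [4] for both statistics, and the Shepelyansky–Imry law for fermions.

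We do not expect the exponents in Eq. (5) to be optimal, since we used only the mean number of active states and none of their correlations. The estimates of Ref. [5] suggest that for fermions the bound may persist until $u$ is of order $1/\ln\xi_1$. That range, the band center, and the behavior at fixed $u$ remain open.

---

[1] O. N. Dorokhov, Sov. Phys. JETP **71**, 360 (1990).

[2] D. L. Shepelyansky, Phys. Rev. Lett. **73**, 2607 (1994).

[3] Y. Imry, Europhys. Lett. **30**, 405 (1995).

[4] F. von Oppen, T. Wettig, and J. Müller, Phys. Rev. Lett. **76**, 491 (1996).

[5] I. V. Ponomarev and P. G. Silvestrov, Phys. Rev. B **56**, 3742 (1997).

[6] D. O. Krimer, R. Khomeriki, and S. Flach, JETP Lett. **94**, 406 (2011); D. O. Krimer and S. Flach, Phys. Rev. B **91**, 100201(R) (2015).

[7] K. M. Frahm, Eur. Phys. J. B **89**, 115 (2016).

[8] D. Thongjaomayum, A. Andreanov, T. Engl, and S. Flach, arXiv:1908.06643.

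[9] M. Aizenman and S. Warzel, Commun. Math. Phys. **290**, 903 (2009); T. Ekanga, arXiv:1312.4180.

[10] H. Kunz and B. Souillard, Commun. Math. Phys. **78**, 201 (1980). For an exposition see D. Damanik, arXiv:1107.1094, Sec. 4. The dependence on the disorder strength goes back to B. Simon, Commun. Math. Phys. **87**, 253 (1982).

[11] The dependence on $W$ in Eq. (7) follows in this way. For $n\ne m$, the integral representation of Ref. [10] bounds the left side by $CW^{-1}\sup_\epsilon\|(K\mathcal I)^{|n-m|-1}\|$. The operators act on $L^2(\mathbb R)$ by $(\mathcal If)(t)=f(1/t)/|t|$ and $(Kf)(t)=\mathbb Ef(\epsilon-t-V_0)$. The first is unitary. Apart from a reflection and a translation, $K$ is the Fourier multiplier $\sin(Wk/2)/(Wk/2)$, whose modulus is at most $1-cW^2$ for $|k|\ge1$. The compression of $\mathcal I$ to $|k|\le1$ is compact. Its norm is below one, because $f$ and $\mathcal If$ cannot both be nonzero entire functions. Hence $\|K\mathcal IK\|\le1-cW^2$.

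[12] F. Wegner, Z. Phys. B **44**, 9 (1981). The shift argument is due to P. Stollmann, Arch. Math. **75**, 307 (2000).

[13] B. Efron and C. Stein, Ann. Statist. **9**, 586 (1981); J. M. Steele, Ann. Statist. **14**, 753 (1986).

[14] V. Bach, T. Chen, J. Fröhlich, and I. M. Sigal, J. Funct. Anal. **203**, 44 (2003).

[15] M. Aizenman, A. Elgart, S. Naboko, J. H. Schenker, and G. Stolz, Invent. Math. **163**, 343 (2006).

[16] J. Fröhlich and T. Spencer, Commun. Math. Phys. **88**, 151 (1983); H. von Dreifus and A. Klein, *ibid.* **124**, 285 (1989). The separate treatment of distant pairs follows V. Chulaevsky and Y. Suhov, *ibid.* **289**, 701 (2009).
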